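\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Perm}{\mathfrak{S}}
\newcommand{\fpt}{\ensuremath{\mathrm{FPT}}}
\newcommand{\aw}{\ensuremath{\mathrm{AW}[*]}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The Twin-Width Dichotomy for Tournaments]
  {A Short Proof of the Twin-Width Dichotomy for Tournaments}
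\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geniet and Thomassé proved that, for a hereditary class of tournaments, bounded
twin-width is equivalent to being monadically NIP, to having at most exponential
growth and, unless $\fpt = \aw$, to having tractable first-order model checking.
We give a short proof of their theorem, including the factorial lower bound on
growth, the three classes of obstructions, and the approximation algorithm.

We keep their binary search tree orders, but find the obstructions by one
application of the grid Ramsey theorem and a lemma with two cases.
The proof does not rely on the theory of twin-width for ordered graphs.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{First-order problems in tournaments}
A tournament records a competition in which any two players meet once.
Many natural questions about it can be written in first-order logic (FO): for
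example, whether some~$k$ players together beat all the others, or whether
removing~$k$ players leaves no three who beat each other cyclically.
All such questions are instances of \emph{FO model checking}, the problem of
deciding whether a tournament~$T$ satisfies a sentence~$\phi$.
This problem is \emph{fixed parameter tractable} (\fpt) on a class if it can be
solved there in time $f(\phi) \cdot |T|^{O(1)}$.
On the class of all tournaments it is \aw-hard, so no such algorithm is expected.
Geniet and Thomassé~\cite{GT} showed that the boundary between these two
behaviours is given by \emph{twin-width}, the parameter of Bonnet, Kim, Thomassé
and Watrigant~\cite{tww1}.

\subsection{Main results}
We give a new proof of the main theorem of~\cite{GT}.
The \emph{growth}~$g_\Tc(n)$ of a class~$\Tc$ is its number of isomorphism types
on~$n$ vertices.

\begin{theorem}[Geniet and Thomassé]\label{thm:main}
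  Suppose that $\fpt \neq \aw$.
  For a hereditary class~$\Tc$ of tournaments, these conditions are equivalent:
  \begin{enumerate}[noitemsep]
    \item the twin-width of~$\Tc$ is bounded,
    \item FO model checking is \fpt{} on~$\Tc$,
    \item FO model checking is not \aw-hard on~$\Tc$,
    \item no FO interpretation produces all graphs from~$\Tc$,
    \item no FO transduction does so, that is, $\Tc$ is monadically NIP,
    \item there is a constant~$c$ with $g_\Tc(n) \le c^n$ for all~$n$,
    \item $g_\Tc(n) < (\floor{n/2}-1)!$ for some $n \ge 2$.
  \end{enumerate}
  The equivalence of \textup{(1)} and \textup{(4)--(7)} is unconditional.
\end{theorem}

In view of~(6), one may equally ask for~(7) to hold for all large~$n$.
The proof also yields the two companion theorems of~\cite{GT}.
The classes $\Fc_=,\Fc_\le,\Fc_\ge$ below are generated by pairs of transitive
tournaments joined by a matching or a half-graph, see Section~\ref{sec:obstructions}.

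\begin{theorem}[Geniet and Thomassé]\label{thm:obstructions}
  A hereditary class of tournaments has bounded twin-width exactly when it
  contains none of the classes $\Fc_=,\Fc_\le,\Fc_\ge$.
\end{theorem}

\begin{theorem}[Geniet and Thomassé]\label{thm:approx}
  For some functions~$f,g$, given a tournament~$T$ of twin-width~$t$, one can
  compute a contraction sequence of width at most~$f(t)$ in time $g(t) \cdot |T|^{O(1)}$.
\end{theorem}

Our contribution concerns the central step, which is to find the obstructions.
In~\cite[Sections~5 and~6]{GT}, this step first builds chain order representations
of matrices, through a self-extraction lemma for high-rank divisions.
It then applies the main technical theorem on ordered
matrices~\cite[Theorem~29]{tww4}, a Ramsey theorem for permutations, and the
theorem on ordered matrices again.
Finally it reduces six encodings of permutations to three.
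We replace this whole sequence by the direct argument of Section~\ref{sec:extraction}.

The only results used without proof are the grid Ramsey theorem, the
Marcus--Tardos theorem, the hardness of model checking on all graphs, and three
general consequences of bounded twin-width.
They are stated in Section~\ref{sec:prelim}, and all of them underlie~\cite{GT} as well.
We do not consider the extension to other oriented graphs in~\cite[Section~7]{GT}.

\subsection{Overview of the proof}
Fix a linear order on the vertices of a tournament.
A \emph{$k$-diverse division} is a pair of partitions $A_1,\dots,A_k$ and
$B_1,\dots,B_k$ of the vertex set into intervals such that, for all~$i,j$, the
vertices of~$A_i$ have at least~$k$ different out-neighbourhoods in~$B_j$.
Up to a change of parameter, these are the rank divisions of~\cite{tww4}.
The following known result~\cite{tww4,ST} is a black box in~\cite{GT}.
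We include a proof to keep the argument self-contained.

\begin{theorem}\label{thm:grid}
  There are functions~$w,h$ and an algorithm which, given a linearly ordered
  tournament~$(T,<)$ and $k \ge 1$, runs in time $h(k) \cdot |T|^{O(1)}$ and
  either returns a contraction sequence of~$T$ of width at most~$w(k)$,
  or correctly reports that~$(T,<)$ has a $k$-diverse division.
\end{theorem}

As in~\cite{GT}, we use a \emph{binary search tree (BST) order}: pick any vertex,
put its in-neighbours before it and its out-neighbours after it, and recurse on
both sides.
The core of the paper is the next statement, in which~$\Fc_R(\sigma)$ denotes the
member of~$\Fc_R$ that encodes the permutation~$\sigma$.

\begin{theorem}\label{thm:extraction}
  For every permutation~$\sigma$ there is an integer~$k$ such that, if some BST
  order of a tournament~$T$ has a $k$-diverse division, then~$T$ contains
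  $\Fc_=(\sigma)$, $\Fc_\le(\sigma)$ or~$\Fc_\ge(\sigma)$.
\end{theorem}

The idea is to keep only three vertices from each cell $A_i \times B_j$: two
vertices $a,a' \in A_i$, and a vertex $b \in B_j$ which distinguishes them, chosen
so that the vertices~$b$ of earlier cells do not.
After applying Ramsey's theorem, the edges within each of the three arrays
$a,a',b$ follow one of the two coordinates~$i,j$, and we call the array
\emph{horizontal} or \emph{vertical} accordingly.
Our key lemma says that, in the absence of obstructions, all edges between a
horizontal and a vertical array have the same direction.
Comparing our arrays with vertices on a branch of the search tree, the lemma
shows that~$a,a'$ are horizontal and~$b$ is vertical.
The same lemma then shows that every~$b$ distinguishes every pair~$a,a'$, a
contradiction.

It remains to check that the obstructions are hard.

\begin{theorem}\label{thm:hard}
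  Let $R \in \{=,\le,\ge\}$. Then~$\Fc_R$ interprets the class of all graphs,
  FO model checking is \aw-hard on~$\Fc_R$, and
  $g_{\Fc_R}(n) \ge (\floor{n/2}-1)!$ for all $n \ge 2$.
\end{theorem}

These three statements combine as follows.

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:obstructions} and~\ref{thm:approx}]
  We have (5)$\Rightarrow$(4) and (6)$\Rightarrow$(7), and also
  (2)$\Rightarrow$(3) if $\fpt \neq \aw$.
  By Theorem~\ref{thm:known}, (1) implies~(5) and~(6).
  If~$\Tc$ contains some class~$\Fc_R$, then (3), (4) and~(7) fail by
  Theorem~\ref{thm:hard}, so all seven conditions fail.

  Otherwise, as~$\Tc$ is hereditary, for each~$R$ there is a
  permutation~$\sigma_R$ with $\Fc_R(\sigma_R) \notin \Tc$.
  Let~$\sigma$ have these three permutations as patterns.
  Then no member of~$\Tc$ contains any~$\Fc_R(\sigma)$.
  By Theorem~\ref{thm:extraction}, there is~$k$ such that no BST order of a member
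  of~$\Tc$ has a $k$-diverse division.
  Given $T \in \Tc$, we compute a BST order and then, by Theorem~\ref{thm:grid}, a
  contraction sequence of width at most~$w(k)$, all in polynomial time.
  This gives~(1), and~(2) by Theorem~\ref{thm:known}(a), so all seven conditions hold.
  This proves Theorems~\ref{thm:main} and~\ref{thm:obstructions}.

  For Theorem~\ref{thm:approx}, run the algorithm of Theorem~\ref{thm:grid} on a
  BST order of~$T$ with $k = 1,2,\dots$ until it returns a sequence.
  The tournaments of twin-width at most~$t$ form a hereditary class containing
  no class~$\Fc_R$. By the previous paragraph, the last value of~$k$ is therefore
  bounded in terms of~$t$.
\end{proof}

\subsection{Context and related works}
We take several ideas from~\cite{GT}, and prove all that we use of them: BST orders
and the choice of a branch meeting many intervals, the classes~$\Fc_R$ and their
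decoding by means of one extra entry, and the observation behind
Lemma~\ref{lem:direction}.
The proof of Theorem~\ref{thm:grid} follows the plan of Bonnet et
al.~\cite{tww4} and of Simon and Toruńczyk~\cite{ST}, namely greedy merging
combined with the Marcus--Tardos theorem.

Choosing a few witnesses in each cell of a grid and making them regular by
Ramsey's theorem is a standard method for monadically NIP classes,
see~\cite{ST,tww4,stable,flip}.
Pairs of vertices that are first distinguished at their own cell play a similar
role in the work of Dreier, Mählmann and Toruńczyk~\cite{flip}.
The closest relative of our key lemma is due to Tang and Zhang~\cite{TZ}, who find
the tournaments~$\Fc_R(\sigma)$ in the regular semigrids of~\cite{ST} when the
backward edges form no large clique.
Their purpose is to bound the dichromatic number.

Very recently, FO model checking was shown to be \fpt{} on all monadically NIP
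classes of binary structures~\cite{DMT}.
This gives (5)$\Rightarrow$(2) in far greater generality, but it does not bound
twin-width, and we do not use it.

\subsection{Organisation of the paper}
After the preliminaries, Section~\ref{sec:obstructions} proves Theorem~\ref{thm:hard}.
Section~\ref{sec:bst} isolates the one property of BST orders that we need, and
Section~\ref{sec:extraction} proves Theorem~\ref{thm:extraction}.
Section~\ref{sec:grid} proves Theorem~\ref{thm:grid}, and can be skipped by a
reader who accepts it from~\cite{tww4}.

\section{Preliminaries}\label{sec:prelim}
We write $[n] = \{1,\dots,n\}$. All structures are finite and non-empty.

\subsection{Tournaments, Traces}
In a tournament, exactly one of $x \to y$, $y \to x$ and $x = y$ holds for any
vertices~$x,y$. Its \emph{reverse} is obtained by reversing all edges.
A class is \emph{hereditary} if it is closed under subtournaments.
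We write~$N^+(x)$ and~$N^-(x)$ for the out- and in-neighbourhood of~$x$.
The \emph{trace} of~$x$ on a set~$Y$ is $N^+(x) \cap Y$, and~$\rho(X,Y)$ is the
number of different traces on~$Y$ of vertices of~$X$.
The sets~$X,Y$ may intersect.
Thus the condition for a $k$-diverse division reads $\rho(A_i,B_j) \ge k$.

\subsection{Permutations}
Let~$\Perm_n$ be the set of permutations of~$[n]$.
The \emph{bi-order}~$\Oc_\sigma$ of $\sigma \in \Perm_n$ is the set~$[n]$ with the
two linear orders given by $s < t$ and by $\sigma(s) < \sigma(t)$.
Every set with two linear orders is isomorphic to exactly one~$\Oc_\sigma$.
The permutations corresponding to substructures of~$\Oc_\sigma$ are the
\emph{patterns} of~$\sigma$.

\subsection{Grids}
The \emph{order type} of two positions $p = (i,j)$ and $q = (i',j')$
in~$\mathbb{Z}^2$ is
\[ \ot(p,q) = \big(\sgn(i'-i),\, \sgn(j'-j)\big) \in \{-1,0,1\}^2. \]
The following is a standard form of the product Ramsey
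theorem~\cite[Section~5.1]{GRS}, see also~\cite[Lemma~21]{stable}.

\begin{theorem}[Grid Ramsey theorem]\label{thm:ramsey}
  For all~$m,c$ there is~$N$ with the following property.
  If the ordered pairs of positions of~$[N]^2$ are coloured with~$c$ colours, then
  there are $I,J \subseteq [N]$ of size~$m$ such that, for $p,q \in I \times J$,
  the colour of~$(p,q)$ depends only on~$\ot(p,q)$.
\end{theorem}

A \emph{$t$-grid} of a $0,1$-matrix is a partition of the rows into~$t$ intervals
and of the columns into~$t$ intervals, with a~$1$ in each of the~$t^2$ cells.

\begin{theorem}[Marcus and Tardos~\cite{MT}]\label{thm:MT}
  For every~$t$ there is an integer~$c$, computable from~$t$, such that every
  $m \times m$ $0,1$-matrix with more than~$cm$ entries~$1$ has a $t$-grid.
\end{theorem}

\subsection{First-order logic}
An \emph{interpretation} builds one structure from another using fixed FO formulas
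without parameters: one formula selects a subset of the vertices, and the others
define relations on it.
A \emph{transduction} may first mark a fixed number of arbitrary vertex subsets.
A class~$\Cc$ \emph{interprets} a class~$\Dc$ if a single interpretation produces
every member of~$\Dc$, up to isomorphism, from some member of~$\Cc$.
It does so \emph{efficiently} if this member of~$\Cc$ can be computed in polynomial time.
Efficient interpretations compose.
By substituting the defining formulas into a sentence, they reduce model checking
on~$\Dc$ to model checking on~$\Cc$.

\begin{theorem}[\cite{DFT}]\label{thm:aw}
  On the class of all graphs, FO model checking parameterised by the length of the
  sentence is \aw-complete.
\end{theorem}

\subsection{Twin-width}
Two disjoint sets of vertices of a tournament are \emph{homogeneous} if all edges
between them have the same direction.
A \emph{contraction sequence} goes from the partition into singletons to the
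partition with one part, merging two parts at each step.
It has \emph{width} at most~$w$ if, in each of these partitions, each part is
homogeneous to all but at most~$w$ of the others.
The \emph{twin-width} is the least width of such a sequence.
It does not increase when vertices are deleted.
The definition for graphs and other binary structures is analogous.

\begin{theorem}\label{thm:known}
  The following hold for structures over a fixed binary signature.
  \begin{enumerate}[label=\textup{(\alph*)},noitemsep]
    \item Given~$S$, a contraction sequence of~$S$ of width~$w$, and an FO
      sentence~$\phi$, one can decide whether $S \models \phi$ in time
      $f(w,\phi) \cdot |S|^{O(1)}$~\cite{tww1}.
    \item A class of bounded twin-width does not transduce all graphs~\cite{tww1}.
    \item A class of bounded twin-width has growth at most~$c^n$ for some
      constant~$c$~\cite{perm}.
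  \end{enumerate}
\end{theorem}

\section{The three classes of obstructions}\label{sec:obstructions}
For $R \in \{=,\le,\ge\}$ and $\sigma \in \Perm_n$, the
tournament~$\Fc_R(\sigma)$ has vertices $x_1,\dots,x_n,y_1,\dots,y_n$, with
\begin{gather}
  x_s \to x_t \iff s < t, \qquad y_s \to y_t \iff \sigma(s) < \sigma(t),
    \label{eq:chains} \\
  x_s \to y_t \iff s \mathrel{R} t. \label{eq:cross}
\end{gather}
This is the definition of~\cite{GT} with the vertices~$y_t$ renumbered.
The class~$\Fc_R$ consists of all subtournaments of these tournaments.
Restricting the set of indices shows that~$\Fc_R(\sigma)$ contains~$\Fc_R(\tau)$
for every pattern~$\tau$ of~$\sigma$.

Given~$R$ and $\sigma \in \Perm_n$, let $\sigma' \in \Perm_{n+1}$ be obtained by
appending to~$\sigma$ a last entry, which is larger than all others if~$R$
is~$=$, and smaller than all others otherwise.

\begin{lemma}\label{lem:decode}
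  For each~$R$, there is an interpretation which produces~$\Oc_\sigma$
  from~$\Fc_R(\sigma')$ for all $n \ge 2$ and $\sigma \in \Perm_n$.
\end{lemma}
\begin{proof}
  Put $X = \{x_1,\dots,x_n\}$, $Y = \{y_1,\dots,y_n\}$, $x = x_{n+1}$ and $y = y_{n+1}$.
  The following table is read off from~\eqref{eq:chains} and~\eqref{eq:cross}.
  Here $s,t \in [n]$, and~$z,z'$ range over~$X$.
  \[
    \begin{array}{c|ll|l}
      R & \multicolumn{2}{c|}{\text{the two new vertices}}
        & s < t \text{ if and only if} \\ \hline
      =   & N^+(x) = \{y\} & N^+(y) = X
          & \exists z,z' \ (z \to z',\ z \to y_s,\ z' \to y_t) \\
      \le & N^+(x) = \{y\} & N^+(y) = Y & \exists z \ (y_s \to z \to y_t) \\
      \ge & N^-(y) = \{x\} & N^-(x) = X & \exists z \ (y_t \to z \to y_s)
    \end{array}
  \]
  A tournament has at most one pair~$(u,v)$ with $N^+(u) = \{v\}$ and $|N^+(v)| \ge 2$.
  Indeed, a second pair~$(u',v')$ would have $u' \notin \{u,v\}$, hence $u' \to u$
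  and $v' = u$, although~$u$ has out-degree~$1$.
  The same holds for in-neighbourhoods.
  By the middle column, $x$ and~$y$ are therefore definable, and so are~$X$ and~$Y$.
  The last column defines the first order of~$\Oc_\sigma$ on~$Y$, and the edges
  inside~$Y$ give the second.
\end{proof}

The next lemma is folklore.

\begin{lemma}\label{lem:biorders}
  Bi-orders with at least two elements efficiently interpret all graphs.
\end{lemma}
\begin{proof}
  Take a graph with vertices $v_1,\dots,v_n$, add a loop so that there is at least
  one edge, and cut each edge into two half-edges.
  The order~$<_1$ lists~$v_1$, the half-edges at~$v_1$, then~$v_2$, the half-edges
  at~$v_2$, and so on.
  Name the halves of the edges $h_i <_1 h'_i$, numbered so that
  $h_1 >_1 \dots >_1 h_m$. The order~$<_2$ is
  \[ v_n,\dots,v_1,h_1,h'_1,\dots,h_m,h'_m. \]
  The vertices are the elements which, in~$<_2$, come no later than the minimum of~$<_1$.
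  The endpoint of a half-edge is the last vertex before it in~$<_1$.
  Since $h'_i >_1 h_{i+1}$, the pairs~$(h_i,h'_i)$ are exactly the pairs of
  half-edges which are consecutive in~$<_2$ and increasing in both orders.
  Hence adjacency between distinct vertices is FO definable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
  By Lemmas~\ref{lem:decode} and~\ref{lem:biorders}, $\Fc_R$ efficiently interprets
  all graphs, and hardness follows from Theorem~\ref{thm:aw}.

  For the growth, let $m = \floor{n/2} - 1$.
  As~$\Fc_R$ has members of every size, we may assume $m \ge 2$.
  By Lemma~\ref{lem:decode}, the~$m!$ tournaments~$\Fc_R(\sigma')$ with
  $\sigma \in \Perm_m$ are pairwise non-isomorphic.
  They have $2m+2$ vertices, which settles the case of even~$n$.
  For odd~$n$, we add a source to each of them, or a sink to each of them, which
  keeps them non-isomorphic.
  To do so within~$\Fc_R$, prepend an index~$0$ to~$\sigma'$ and keep only one
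  of~$x_0,y_0$.
  If~$R$ is~$\le$, then~$x_0$ is a source.
  If~$R$ is~$=$ and the new entry is the smallest, then~$y_0$ is a source.
  If~$R$ is~$\ge$ and the new entry is the largest, then~$y_0$ is a sink.
\end{proof}

\section{Combs in binary search trees}\label{sec:bst}
A \emph{binary search tree} of a tournament~$T$ has an arbitrary vertex~$r$ as its root.
Its left and right subtrees are binary search trees of~$T[N^-(r)]$
and~$T[N^+(r)]$, and are absent when these sets are empty.
The corresponding \emph{BST order}~$<$ recursively lists the left subtree, the
root, and the right subtree.
Thus, for a proper descendant~$z$ of any node~$r$,
\begin{equation}\label{eq:bst}
  z < r \iff z \text{ is in the left subtree of } r \iff z \to r.
\end{equation}
The reverse of~$<$ is a BST order of the reverse of~$T$.

The \emph{top} of a non-empty interval~$I$ of~$<$ is the lowest node~$r$ whose
subtree contains~$I$.
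It belongs to~$I$, since otherwise~$I$ would lie on one side of~$r$, and hence in
the subtree of a child of~$r$.

Disjoint sets $A_1,\dots,A_N$ of vertices form a \emph{comb} if each of their
vertices~$x$ can be given an \emph{anchor} $\hat x \in V(T)$ so that the following
two conditions both hold in~$T$, or both hold in its reverse:
\begin{enumerate}[label=(C\arabic*),noitemsep]
  \item $x = \hat x$ or $x \to \hat x$;
  \item $\hat x \to y$ and $\hat x \to \hat y$ whenever $x \in A_i$, $y \in A_j$ and $i < j$.
\end{enumerate}

\begin{lemma}\label{lem:comb}
  In any partition of a BST order into at least~$2^{4N}$ intervals, some~$N$
  parts, suitably numbered, form a comb.
\end{lemma}
\begin{proof}
  Record the top of the union of all parts.
  Discard the part containing it, keep only the parts on the side where there are
  more of them, and repeat.
  If a round starts with at least $2^m - 1$ parts, then it leaves at least
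  $2^{m-1} - 1$, so we can carry out~$4N$ rounds.
  The recorded vertices lie in different parts, and all are ancestors of the last
  one, which we call~$t$.
  At least~$2N$ of the other $4N-1$ are on the same side of~$t$.
  After possibly reversing~$T$ and~$<$, we thus have parts
  $P_1 < \dots < P_{2N} < t$, where each~$P_i$ contains an ancestor~$r_i$ of~$t$.

  Let $A_i = P_{2i-1}$, and for $x \in A_i$ let~$\hat x$ be the top of the
  interval~$[x,t]$.
  Then~(C1) follows from~\eqref{eq:bst}.
  Moreover $\hat x \le r_{2i}$: otherwise~$r_{2i}$ would be in the left subtree
  of~$\hat x$, and so would its descendant~$t$, whereas $\hat x \le t$.
  For $y \in A_j$ with $j > i$, it follows that
  \[ \hat x \le r_{2i} < y \le \hat y \le t. \]
  Hence~$y$ and~$\hat y$ are in the right subtree of~$\hat x$, which gives~(C2).
\end{proof}

\section{Extracting the obstructions}\label{sec:extraction}

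\subsection{Horizontal and vertical arrays}
An \emph{array} in a tournament~$T$ is a map $u : I \times J \to V(T)$, not
necessarily injective, where~$I,J$ are finite sets of integers.
A family of arrays on $I \times J$ is \emph{regular} if, for any two members~$u,v$,
possibly equal, whether $u(p) \to v(q)$ depends only on~$\ot(p,q)$.
Whether $u(p) = v(q)$ then also depends only on~$\ot(p,q)$, because equality is
the absence of an edge in either direction.

Positions $p = (i,j)$ and $q = (i',j')$ are \emph{skew} if $i \neq i'$ and $j \neq j'$.
An array~$u$ is \emph{horizontal} if, in~$T$ or in its reverse, we have
$u(p) \to u(q)$ for all skew~$p,q$ with $i < i'$.
It is \emph{vertical} if the same holds with $j < j'$ in place of $i < i'$.

\begin{lemma}\label{lem:direction}
  A regular array with different values at any two skew positions is horizontal or vertical.
\end{lemma}
\begin{proof}
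  Up to exchanging~$p$ and~$q$, a skew pair has type~$(1,1)$ or~$(1,-1)$.
  If the edge between~$u(p)$ and~$u(q)$ has the same direction for these two
  types, then~$u$ is horizontal. If not, it is vertical.
\end{proof}

We come to the key lemma.
Its proof reads one array along the diagram of~$\sigma$, and the other along a
translate of that diagram.

\begin{lemma}\label{lem:key}
  Let $\sigma \in \Perm_n$, and let~$T$ contain none of
  $\Fc_=(\sigma),\Fc_\le(\sigma),\Fc_\ge(\sigma)$.
  Let~$u,v$ be a regular pair of arrays on $I \times J$, where $|I| = |J| = 6n$.
  If~$u$ is horizontal and~$v$ is vertical, then their images are disjoint and homogeneous.
\end{lemma}
\begin{proof}
  Relabel each of~$I,J$ as $\{1-2n,\dots,4n\}$, in increasing or decreasing order,
  so that for skew $p = (i,j)$ and $q = (i',j')$ we have
  \begin{equation}\label{eq:normal}
    u(p) \to u(q) \iff i < i' \qquad \text{and} \qquad v(p) \to v(q) \iff j < j'.
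  \end{equation}
  Suppose that the images meet.
  By regularity there is $\tau \in \{-1,0,1\}^2$ such that $u(p) = v(p+\tau)$
  whenever both sides are defined.
  For $p = (1,2)$ and $q = (2,1)$, however, \eqref{eq:normal} gives $u(p) \to u(q)$
  and $v(q+\tau) \to v(p+\tau)$. So the images are disjoint.

  Define $f : \{-1,0,1\}^2 \to \{0,1\}$ by $f(\ot(p,q)) = 1$ if $u(p) \to v(q)$,
  and $f(\ot(p,q)) = 0$ if $v(q) \to u(p)$.
  Suppose for a contradiction that~$f$ is not constant.
  There is a symmetry in the situation: exchanging~$u$ with~$v$ while swapping the
  two coordinates preserves~\eqref{eq:normal}, and replaces $f(\alpha,\beta)$ by
  $1 - f(-\beta,-\alpha)$.

  For $s \in [n]$ and a shift $\delta \in \{-2n,\dots,2n\}^2$ to be chosen, let
  \[ p_s = (2s, 2\sigma(s)), \qquad x_s = u(p_s), \qquad y_s = v(p_s + \delta). \]
  By~\eqref{eq:normal}, these vertices satisfy~\eqref{eq:chains} for every~$\delta$,
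  so it remains to arrange~\eqref{eq:cross}.
  Note that for $s \neq t$, both coordinates of $p_t - p_s$ are non-zero and less
  than~$2n$ in absolute value.
  Call the four types $(\pm1,\pm1)$ the \emph{corners}.

  \emph{Case 1: $f$ is not constant on the corners.}
  Then~$f$ differs on two corners which share a coordinate.
  By the symmetry, we may assume that $f(\alpha,\beta) = 1$ and
  $f(-\alpha,\beta) = 0$ for some corner~$(\alpha,\beta)$.
  Take $\delta = (\alpha, 2n\beta)$. Then
  \[ \ot(p_s, p_t + \delta) = \big(\sgn(2(t-s) + \alpha),\, \beta\big). \]
  If $\alpha = 1$, then $x_s \to y_t$ exactly when $s \le t$.
  If $\alpha = -1$, then $x_s \to y_t$ exactly when $s \ge t$.
  So~$T$ contains~$\Fc_\le(\sigma)$ or~$\Fc_\ge(\sigma)$.

  \emph{Case 2: $f$ is constant on the corners.}
  By the symmetry, we may assume that it is~$0$ there.
  Choose any~$\tau$ with $f(\tau) = 1$, and take $\delta = 2n\tau$.
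  Then $\ot(p_s, p_t + \delta)$ equals~$\tau$ when $s = t$, and is a corner when $s \neq t$.
  So~$T$ contains~$\Fc_=(\sigma)$.
\end{proof}

\subsection{From divisions to arrays}

\begin{proof}[Proof of Theorem~\ref{thm:extraction}]
  Let $\sigma \in \Perm_n$.
  Take~$N$ from Theorem~\ref{thm:ramsey} for $m = 6n$ and $c = 2^{36}$, and put
  $k = 2^{N^2}$. Since $N \ge 6$, we have $k \ge 2^{4N}$.
  Suppose that a BST order of~$T$ has a $k$-diverse division, but that~$T$
  contains no~$\Fc_R(\sigma)$.
  Lemma~\ref{lem:comb}, applied to each of the two partitions, gives combs
  $A_1,\dots,A_N$ and $B_1,\dots,B_N$ with $\rho(A_i,B_j) \ge k$ for all~$i,j$.

  We visit the positions $p = (i,j)$ of~$[N]^2$ in any order, and choose
  $a(p),a'(p) \in A_i$ and $b(p) \in B_j$ as follows.
  Take~$k$ vertices of~$A_i$ with different traces on~$B_j$.
  Fewer than~$N^2$ vertices~$b(q)$ have been chosen so far, so two of these~$k$
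  vertices have the same trace on them.
  Let $b(p) \in B_j$ be an out-neighbour of exactly one of the two.
  Call that one~$a(p)$, and the other~$a'(p)$. Thus
  \begin{gather}
    a(p) \to b(p) \quad \text{and} \quad a'(p) \not\to b(p), \label{eq:split} \\
    a(p) \to b(q) \iff a'(p) \to b(q) \quad \text{if $q$ is visited before $p$.}
      \label{eq:agree}
  \end{gather}

  Let $\hat a, \hat a', \hat b$ be the arrays of anchors of $a,a',b$ in their
  respective combs.
  Colour each pair~$(p,q)$ by recording, for each of the~$36$ ordered pairs~$(u,v)$
  of these six arrays, whether $u(p) \to v(q)$.
  By Theorem~\ref{thm:ramsey}, the six arrays form a regular family once restricted
  to some $I \times J$ with $|I| = |J| = 6n$.
  We work with these restrictions from now on.

  \begin{claim}
    The arrays~$a$ and~$a'$ are horizontal, and~$b$ is vertical.
  \end{claim}
  \begin{proof}
    By~(C2), $\hat a$ is horizontal.
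    As the sets~$A_i$ are disjoint, $a$ is horizontal or vertical by
    Lemma~\ref{lem:direction}.
    If it were vertical, the images of~$\hat a$ and~$a$ would be disjoint and
    homogeneous by Lemma~\ref{lem:key}.
    But if they are disjoint, then~(C1) and~(C2) provide edges between them in
    opposite directions.
    So~$a$ is horizontal.
    The same argument applies to~$a'$ and, with the coordinates swapped, to~$b$.
  \end{proof}

  We can now apply Lemma~\ref{lem:key} to the pairs~$a,b$ and~$a',b$.
  Together with~\eqref{eq:split}, it shows that $a(p) \to b(q) \to a'(p)$ for
  \emph{all} $p,q \in I \times J$. This contradicts~\eqref{eq:agree}.
\end{proof}

\section{Computing contraction sequences}\label{sec:grid}
It remains to prove Theorem~\ref{thm:grid}.
Fix an ordered tournament~$(T,<)$ with vertex set~$V$ and an integer $k \ge 1$, and
let~$c$ be given by Theorem~\ref{thm:MT} for $t = k^2$.
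The function~$\rho$ is monotone in both arguments, and satisfies
\[
  \rho(X \cup X', Y) \le \rho(X,Y) + \rho(X',Y), \qquad
  \rho(X, Y \cup Y') \le \rho(X,Y)\,\rho(X,Y').
\]
For disjoint~$X,Y$ we also have $\rho(Y,X) \le 2^{\rho(X,Y)}$, since a vertex
of~$Y$ does not distinguish vertices of~$X$ with the same trace on~$Y$.

\subsection{Merging intervals}

\begin{lemma}\label{lem:simple-part}
  Given a partition~$\Pc$ of~$V$ into intervals, one can in polynomial time either
  conclude that~$(T,<)$ has a $k$-diverse division, or find a part~$Q$ and a
  union~$Z$ of at most~$c$ parts such that $\rho(V \setminus Z, Q) \le (c+1)k$.
\end{lemma}
\begin{proof}
  For each $Q \in \Pc$, scan the parts from left to right and gather them into
  runs, closing the current run~$J$ as soon as $\rho(J,Q) \ge k$.
  When a part~$P$ closes a run, \emph{mark} the pair~$(P,Q)$.
  If some~$Q$ yields at most~$c$ marks, let~$Z$ be the union of the corresponding parts~$P$.
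  Then $V \setminus Z$ is a union of at most $c+1$ sets, each with fewer than~$k$
  traces on~$Q$, and we are done.

  Otherwise the matrix of marks has a $k^2$-grid by Theorem~\ref{thm:MT}.
  Grouping its intervals~$k$ at a time gives two partitions of~$V$ into~$k$ intervals.
  We show that $\rho(A,B) \ge k$ for each resulting cell $A \times B$.
  This cell contains marks $(P_1,Q_1),\dots,(P_k,Q_k)$ with $P_1 < \dots < P_k$.
  Let~$J_s$ be the run closed by~$P_s$ in the scan for~$Q_s$.
  If some~$J_s$ is contained in~$A$, then $\rho(A,B) \ge \rho(J_s,Q_s) \ge k$.
  If not, each~$J_s$ contains all vertices of~$A$ which come before~$P_s$.
  Since $\rho(J_s,Q_s) > \rho(J_s \setminus P_s, Q_s)$, some vertex of~$P_s$
  differs from all of these in its trace on~$Q_s$, and hence on~$B$.
  This gives~$k$ vertices of~$A$ with different traces on~$B$.
\end{proof}

Let $d = \max(3(c+1), 2^{(c+1)k})$.
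Call a partition of~$V$ into intervals \emph{tame} if for each part~$P$ there is a
union~$Z_P$ of at most~$d$ parts with $\rho(P, V \setminus Z_P) \le d$.
The partition into singletons is tame.

\begin{lemma}\label{lem:merge}
  Given a tame partition with at least two parts, one can in polynomial time either
  conclude that~$(T,<)$ has a $k$-diverse division, or merge two consecutive parts
  so that the partition stays tame.
\end{lemma}
\begin{proof}
  Group consecutive parts in pairs, with one triple if needed, and apply
  Lemma~\ref{lem:simple-part} to this coarser partition.
  If it returns~$Q$ and~$Z$, merge two consecutive parts inside~$Q$ into a new
  part~$P$, and let $Z_P = Z \cup Q$.
  This is a union of at most $3(c+1)$ parts, and
  $\rho(P, V \setminus Z_P) \le \rho(Q, V \setminus Z_P) \le 2^{(c+1)k}$.
  For every other part~$P'$, replace~$Z_{P'}$ by the union of the parts of the new
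  partition which meet it.
\end{proof}

\subsection{Splitting intervals by traces}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
  Apply Lemma~\ref{lem:merge} repeatedly, starting from the singletons.
  Unless it reports a $k$-diverse division, we obtain tame partitions
  $\Pc_{|V|},\dots,\Pc_1 = \{V\}$.

  Call two parts $P,Q \in \Pc_i$ \emph{linked} if $P = Q$, or if both~$\rho(P,Q)$
  and~$\rho(Q,P)$ exceed~$d$.
  Any other part linked to~$P$ lies in~$Z_P$, so~$P$ is linked to at most $d+1$ parts.
  Let~$U_P$ be the union of the parts not linked to~$P$.
  Each such part~$Q$ has $\rho(P,Q) \le 2^d$, and at most~$d$ of them lie in~$Z_P$. Hence
  \[ \rho(P,U_P) \le D, \qquad \text{where } D = d \cdot 2^{d^2}. \]
  Let~$\Qc_i$ be obtained by splitting each $P \in \Pc_i$ into at most~$D$ pieces,
  according to traces on~$U_P$.
  If~$P,Q$ are not linked, then $Q \subseteq U_P$ and $P \subseteq U_Q$, so every
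  piece of~$P$ is homogeneous to every piece of~$Q$.

  By monotonicity of~$\rho$, linked parts of~$\Pc_i$ lie in linked parts of~$\Pc_{i-1}$.
  Thus $U_{P'} \subseteq U_P$ whenever $P \in \Pc_i$ is contained in
  $P' \in \Pc_{i-1}$, and so~$\Qc_i$ refines~$\Qc_{i-1}$.
  Also~$\Qc_{|V|}$ consists of singletons, and $\Qc_1 = \{V\}$.
  We form a contraction sequence by passing from each~$\Qc_i$ to~$\Qc_{i-1}$
  through arbitrary merges.

  Consider a partition~$\Rc$ met on the way from~$\Qc_i$ to~$\Qc_{i-1}$.
  Each part of~$\Pc_{i-1}$ contains at most~$2D$ parts of~$\Rc$.
  Since~$\Rc$ refines~$\Qc_{i-1}$, two of its parts are homogeneous unless they lie
  in linked parts of~$\Pc_{i-1}$.
  The width is therefore at most $w(k) = 2D(d+1)$.
  Once~$c$ and~$d$ have been computed, every step takes polynomial time.
\end{proof}

\end{document}
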